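\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}

\title{Zero-cycles on Calabi--Yau threefolds\\ fibred in curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chow group of zero-cycles of a Calabi--Yau threefold is infinite-dimensional, but intersections of divisors with curves are conjectured to span only a line in it. We prove this for every Calabi--Yau threefold which is birational to a fibration in curves of genus one, and we show that the third Chern class lies on the same line. No section is required, and there is no condition on the base or on the singular fibres. Most divisor classes are handled by the singular fibres and the rational sections of the Jacobian fibration. The remaining class is obtained from rational multisections of elliptic K3 surfaces.
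\end{abstract}

\section*{Introduction}

This paper is about the intersection product on Calabi--Yau threefolds. By a \emph{Calabi--Yau threefold} we mean a smooth complex projective threefold $Y$ such that
\begin{enumerate}
\item there is a nowhere vanishing holomorphic $3$-form $\Omega_Y$ on $Y$;
\item $H^1(Y,\OO_Y)=0$, and hence also $H^2(Y,\OO_Y)=0$.
\end{enumerate}

By theorems of Mumford and Roitman, the form $\Omega_Y$ forces $CH_0(Y)$ to be infinite-dimensional. The same happens for a K3 surface. Nevertheless, Beauville and Voisin \cite{BV} proved that a K3 surface has a distinguished zero-cycle, the class of any point on a rational curve, and that $c_2$ and all products of two divisors are multiples of it. Their work and \cite{V} lead to the following statement in dimension three.

\begin{conjecture}
For any Calabi--Yau threefold $Y$ the image of the product
\[
CH^1(Y)\otimes CH^2(Y)\longrightarrow CH_0(Y)
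\]
has rank one.
\end{conjecture}

Note that the source of this map need not be finitely generated. The conjecture says in particular that a homologically trivial $1$-cycle has zero product with every divisor.

The statement, together with its analogue in higher dimension, was proved by Voisin \cite{V} for hypersurfaces in projective space and by Fu \cite{Fu} for general complete intersections in projective space. Bazhov \cite{Ba} treated products of divisors on Calabi--Yau hypersurfaces in homogeneous varieties. These results use an embedding into a special ambient variety. Our hypothesis concerns only the function field.

\begin{defn*}
We say that $Y$ is \emph{birational to a genus one fibration} if $\C(Y)$ is the function field of a smooth projective geometrically connected curve $Y_k$ of genus one over a subfield $k$ of transcendence degree $2$ over $\C$.
\end{defn*}

The main result is the following.

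\begin{thm*}
Let $Y$ be a Calabi--Yau threefold which is birational to a genus one fibration. Then there is a point $o\in Y$ such that, in $CH_0(Y)$ with integer coefficients,
\[
D\cdot z=\deg(D\cdot z)\,[o]\qquad\text{for all }D\in CH^1(Y),\ z\in CH^2(Y),
\]
and
\[
c_3(Y)=\chi_{\mathrm{top}}(Y)\,[o].
\]
\end{thm*}

\begin{cor*}
For such $Y$, every point lying on a rational curve has class $[o]$, and the product of a divisor with a numerically trivial $1$-cycle is zero.
\end{cor*}

The hypothesis holds for the great majority of the known Calabi--Yau threefolds (see Section \ref{examples}). We do not prove the conjecture for the threefolds which fail to satisfy it.

The approach is as follows. If all points of a surface $D\subset Y$ have class $[o]$, then $D\cdot z$ is a multiple of $[o]$ for any $z$. So we look for many such surfaces. We replace $Y$ by a Weierstrass model $W$ of the Jacobian of $Y_k$ over a minimal surface $B$. This model may be very singular, but it has the same group of zero-cycles as $Y$. Its rational sections account for the horizontal divisors of $Y$, and its singular fibres account for the canonical class of $B$. When $B=\PP^2$ nothing more is needed.

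When $B$ is ruled, one class is missing. In this case $W$ is a pencil of elliptic K3 surfaces, and we use the surface swept out by rational multisections of these. We do not compute its class. We only show that the coefficient of the missing class is non-zero, because otherwise the multisections would be pulled back from the universal elliptic curve.

The text has four sections. In Section \ref{weierstrass} we construct $W$ and compare zero-cycles. Section \ref{k3} studies the multisections. The theorem is proved in Section \ref{divisors}, and Section \ref{examples} contains examples.

\section{Weierstrass models}\label{weierstrass}

In this section we attach to $Y$ a Weierstrass threefold with trivial dualizing sheaf. Models of this kind are familiar from the work of Nakayama, Grassi and Gross (see \cite{Gr}). We give a direct proof of the birational statement that we need. Then we show that passing to this model does not change $CH_0$.

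\subsection{Notation}
From now on Chow groups and Picard groups have rational coefficients, unless the contrary is stated.

Let $B$ be a smooth projective surface and put $L=\omega_B^{-1}$. Suppose that
\[
f\in H^0(B,L^4),\qquad g\in H^0(B,L^6),\qquad 4f^3+27g^2\ne0.
\]
The equation
\[
y^2=x^3+fx+g\qquad(x\in L^2,\ y\in L^3)
\]
defines a hypersurface $W$ in a $\PP^2$-bundle over $B$. We call it an \emph{anticanonical Weierstrass threefold}. We denote the projection by $\pi:W\to B$, the section at infinity by $O$, and the zero set of $4f^3+27g^2$ by $\Delta\subset B$. The section $O$ is a relatively ample Cartier divisor.

The map $\pi$ is smooth outside $\pi^{-1}(\Delta)$. A fibre over $\Delta$ is an irreducible rational curve with one singular point. Thus $W$ is regular in codimension one, so it is normal and Gorenstein. If $\eta$ is a local generator of $\omega_B$ and we trivialize $L$ by $\eta^{-1}$, the form
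\[
\Omega_W=\eta\wedge\frac{dx}{y}
\]
does not depend on $\eta$ and generates $\omega_W$.

\subsection{Construction of the model}
Let $Y$ and $Y_k$ be as in the theorem, and let $J$ be the Jacobian of $Y_k$. Choose a divisor $M$ of degree $n>0$ on $Y_k$. It defines an \'etale map of degree $n^2$
\[
\tau:Y_k\longrightarrow J,\qquad P\longmapsto [nP-M].
\]

\begin{prop}\label{model}
There is an anticanonical Weierstrass threefold $W\to B$ with $\C(B)=k$ and generic fibre $J$ such that:
\begin{enumerate}
\item $B$ is $\PP^2$, a $\PP^1$-bundle over $\PP^1$, or an Enriques surface;
\item the rational map $\tau:Y\dashrightarrow W$ satisfies $\tau^*\Omega_W=\Omega_Y$;
\item $W$ has canonical singularities.
\end{enumerate}
\end{prop}

\begin{proof}
Write $J$ as $y^2=x^3+a_4x+a_6$ with $a_4,a_6\in k$. The form $\Omega_Y$ is regular on every smooth model of $Y$, so it defines a non-zero element of $\Omega^2_{k/\C}\otimes_k H^0(Y_k,\Omega^1_{Y_k/k})$. Hence
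\[
\Omega_Y=\tau^*\Bigl(\eta\wedge\frac{dx}{y}\Bigr)
\]
for a unique $\eta\in\Omega^2_{k/\C}$. Put $f=a_4\eta^{-4}$ and $g=a_6\eta^{-6}$. These do not depend on the choice of the equation. On any smooth projective model $B$ of $k$ they are rational sections of $L^4$ and $L^6$. We will find a model on which they have no poles.

We start with a model which has the following property:
\begin{equation}\tag{$*$}
\text{every prime divisor of $Y$ dominates either $B$ or a curve in $B$.}
\end{equation}
It exists because on a given model only finitely many prime divisors of $Y$ are mapped to points. Each of them induces a divisorial valuation of $k$, which corresponds to a curve after finitely many blow-ups. Let $\wt Y$ be a smooth projective threefold with a birational morphism $p:\wt Y\to Y$ such that the induced map $h:\wt Y\to B$ is a morphism.

Suppose that $f$ or $g$ has a pole along a curve $\Gamma\subset B$. Choose the equation of $J$ to be minimal over $\OO_{B,\Gamma}$. Then $\eta=t^\delta\eta_0$ with $\delta>0$, where $t$ is a uniformizer and $\eta_0$ generates $\omega_B$ at the generic point of $\Gamma$. A minimal Weierstrass model has only rational double points, so $\tau^*(\eta_0\wedge dx/y)$ is regular along every divisor which dominates $\Gamma$. Therefore $\Omega_Y$ vanishes along every such divisor, and none of them is a divisor of $Y$.

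For a general constant $c$ write the divisor of $f^3+cg^2$ as $Z-P$, where $Z$ and $P$ are effective and have no common component. The support of $P$ is the union of the polar curves of $f$ and $g$, and $Z-P\sim-12K_B$. By $(*)$ and the previous paragraph, $h^*P$ is $p$-exceptional.

If $P$ is nef, then so is $h^*P$. A nef effective exceptional divisor is zero by the negativity lemma \cite[Lemma 3.39]{KM}, so $P=0$. If $P$ is not nef, it has a component $e$ with $P\cdot e<0$. Then
\[
e^2<0,\qquad -12K_B\cdot e=Z\cdot e-P\cdot e>0,
\]
so $e$ is a $(-1)$-curve. Contracting it preserves $(*)$, since no divisor of $Y$ dominates $e$. After finitely many such contractions $f$ and $g$ become regular.

Now $4f^3+27g^2$ shows that $-12K_B$ is effective. The surface $B$ has no holomorphic $1$-forms or $2$-forms, because $Y$ has none. If $H^0(B,2K_B)=0$, then $B$ is rational by Castelnuovo's criterion. Otherwise $K_B$ is torsion and $B$ is an Enriques surface. In the rational case we replace $B$ by a minimal model, giving up $(*)$. The sections $f$ and $g$ remain regular, since they are regular outside finitely many points. This gives $W$ with the first two properties.

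On a resolution of $W$ the form $n^2\Omega_W$ is the trace of a holomorphic form, hence is holomorphic. Since $\Omega_W$ generates $\omega_W$, the singularities of $W$ are canonical.
\end{proof}

\subsection{Comparison of zero-cycles}
We fix $W$ as above, a resolution $\sigma:\wt W\to W$, and a smooth projective threefold $\wt Y$ with morphisms
\[
Y\xleftarrow{\;p\;}\wt Y\xrightarrow{\;r\;}\wt W\xrightarrow{\;\sigma\;}W,
\]
such that $p$ is birational and $q:=\sigma r$ equals $\tau p$.

We use the following theorem of Hacon and McKernan \cite{HM}: \emph{the fibres of a projective birational morphism onto a variety with Kawamata log terminal singularities are rationally chain connected.} It applies to $\sigma$ and to $p$.

\begin{prop}\label{compare}
The maps $p_*:CH_0(\wt Y)\to CH_0(Y)$ and $q_*:CH_0(\wt Y)\to CH_0(W)$ are isomorphisms.
\end{prop}

\begin{proof}
For $p_*$ this is the birational invariance of $CH_0$. The maps $r_*$ and $\sigma_*$ are surjective, so it remains to see that they are injective.

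For $r_*$ we argue as Bloch, Kas and Lieberman \cite{BKL} do for elliptic surfaces. A general point $P\in\wt Y$ lies on a smooth curve of genus one, the fibre over $B$. On this curve we have
\[
r^*r_*[P]=\sum_{n\epsilon=0}[P+\epsilon]=n^2[P].
\]
The points of any dense open set generate $CH_0(\wt Y)$, so $r^*r_*=n^2$.

All points of a fibre $\sigma^{-1}(w)$ have the same class $s(w)\in CH_0(\wt W)$. Extend $s$ linearly to zero-cycles on $W$. Let $\phi$ be a rational function on a curve $C\subset W$, and choose a curve $C'\subset\wt W$ which maps onto $C$, with degree $m$. The divisor of $\phi\circ\sigma$ on $C'$ has class $m\,s(\operatorname{div}\phi)$. Hence $s(\operatorname{div}\phi)=0$, and $s$ defines an inverse of $\sigma_*$.
\end{proof}

\section{Rational curves on elliptic K3 surfaces}\label{k3}

In this section we work with the family of all Weierstrass equations of K3 type, including the degenerate ones. We construct a divisor in it which is swept out by rational curves, and we show that one coefficient of its class is non-zero. The source of rational curves is the following theorem: \emph{a complex elliptic K3 surface contains infinitely many rational curves} (Bogomolov and Tschinkel \cite{BT}; for all projective K3 surfaces see \cite{CGL}). We also use that a K3 surface, not being uniruled, contains only countably many of them.

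\subsection{The universal family}
Here $L$ denotes $\OO_{\PP^1}(2)$ and $T$ denotes the tangent bundle of $\PP^1$. Put
\[
\A=H^0(\PP^1,L^4)\oplus H^0(\PP^1,L^6).
\]
Let $\cS\to\A$ be the projective family whose fibre $S_{f,g}$ is the Weierstrass surface $y^2=x^3+fx+g$ over $\PP^1$. Its general member is a smooth K3 surface. Let $\cT$ be the product of $\A$ with the total space of $L^2$. Forgetting $y$ gives a double cover
\[
\cS\setminus O\longrightarrow\cT.
\]

Let $G$ be the group of automorphisms of the pair $(\PP^1,L)$. It acts on $\A$, $\cS$ and $\cT$. An isomorphism $L\cong T$ identifies $G$ with $PGL_2\times\mathbb G_m$, where $\mathbb G_m$ acts by scalars on $L$ and trivially on $T$. So $G$ is connected, and $L$ and $T$ differ as equivariant bundles.

\begin{lem}\label{sweep}
There is an irreducible $G$-invariant hypersurface $R\subset\cT$, dominating $\A\times\PP^1$, with the following property. For every $(f,g)\in\A$, every point of $S_{f,g}$ lying over $R$ belongs to a connected union of rational curves in $S_{f,g}$ which maps onto $\PP^1$.
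\end{lem}

\begin{proof}
The geometric generic fibre of $\cS\to\A$ is an elliptic K3 surface over a field isomorphic to $\C$. Only finitely many of its rational curves lie in fibres of the elliptic fibration. So it has a rational curve $C\ne O$ which dominates $\PP^1$. The closure of the image of $C$ in $\cS$ is an irreducible hypersurface $R'$. Let $R$ be the image of $R'\setminus O$ in $\cT$.

Consider stable maps of genus zero to the fibres of $\cS\to\A$ which have the same degree as $C$, both for a relatively ample bundle and over $\PP^1$. Their moduli space is proper over $\A$. Hence the union of their images is closed, and so contains $R'$. The property in the statement therefore holds for all points of $R'$. It is preserved by $y\mapsto-y$, so it holds for all points over $R$.

The same property holds for the irreducible constructible set $G\cdot R$. This set cannot be dense in $\cT$, since a K3 surface is not covered by rational curves. So it equals $R$.
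\end{proof}

\subsection{The class of the divisor}
The variety $\cT$ is an equivariant vector bundle over the homogeneous space $\PP^1$. So equivariant line bundles on $\cT$ correspond to characters of the stabilizer of a point of $\PP^1$. The characters on the fibres of $L$ and $T$ form a basis of this character group. Therefore $R$ is the divisor of a $G$-invariant section
\[
\rho\in H^0(\cT,L^u\otimes T^v)
\]
for some integers $u$, $v$.

\begin{prop}\label{weight}
We have $v\ne0$.
\end{prop}

\begin{proof}
Suppose $v=0$. Let $t$ be an affine coordinate on $\PP^1$, and trivialize $L$ over the affine line. Then $f$ and $g$ are polynomials in $t$ of degrees at most $8$ and $12$, and $\rho$ is a polynomial in $t$, $x$ and their coefficients.

Each map $t\mapsto\alpha t+\beta$ lifts to an element of $G$ which preserves the trivialization. Invariance of $\rho$ gives
\[
\rho(\beta,x;f,g)=\rho\bigl(0,x;\,f(\alpha t+\beta),\,g(\alpha t+\beta)\bigr)\qquad(\alpha\ne0).
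\]
Letting $\alpha$ tend to $0$ we see that
\[
\rho(t,x;f,g)=\rho_0\bigl(x,f(t),g(t)\bigr)
\]
for a polynomial $\rho_0(x,a,b)$. Invariance under $\mathbb G_m$ shows that $\rho_0$ is homogeneous for the weights $2,4,6$. It involves $x$, because $R$ dominates $\A\times\PP^1$.

Take general $a,b\in\C$, a root $x_0$ of $\rho_0(x,a,b)$, and a quartic polynomial $h(t)$ with distinct roots. The surface
\[
y^2=x^3+a\,h(t)^2x+b\,h(t)^3
\]
is birational to the Kummer surface of a product of two elliptic curves, so it has only countably many rational curves. By homogeneity of $\rho_0$, the curve
\[
x=x_0h(t),\qquad y^2=(x_0^3+ax_0+b)\,h(t)^3
\]
lies over $R$. By Lemma \ref{sweep} each of its points lies on a rational curve, so the curve itself is rational. But it has genus one unless $x_0^3+ax_0+b=0$.

It follows that the irreducible polynomial $x^3+ax+b$ divides $\rho_0$. Hence $R$ is given by $x^3+fx+g=0$. For general $(f,g)$ this is an irreducible triple cover of $\PP^1$ with $24$ simple branch points. It is a curve of genus $10$ on a K3 surface, and this contradicts Lemma \ref{sweep} in the same way.
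\end{proof}

\section{Divisors and zero-cycles}\label{divisors}

We return to the notation of Section \ref{weierstrass}. We first treat the divisors on $W$ which come from the base, then all divisors on $Y$, and finally the class $c_3(Y)$.

\begin{defn*}
Let $V$ be a projective variety with a chosen point $o$. A subset of $V$ is \emph{constant} if all its points have class $[o]$ in $CH_0(V)$. A class $D\in\Pic(V)$ is \emph{null} if $D\cdot CH_1(V)\subset\Q[o]$.
\end{defn*}

The null classes form a vector space. A Cartier divisor $D$ with constant support is null, because $D\cdot z$ is always represented by a zero-cycle on the support of $D$ \cite[\S2.3]{Ful}.

\subsection{Divisors on the Weierstrass model}

\begin{prop}\label{onW}
There is a point $o\in W$ such that:
\begin{enumerate}
\item $\pi^{-1}(\Delta)$ is constant;
\item the closure of any rational section of $\pi$ is constant;
\item $\pi^*b$ is null for every $b\in\Pic(B)$;
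\item every rational curve in $W$ is constant.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $B$ is rational, and take $o\in O$. Since $O\cong B$, it is constant. A singular fibre is a rational curve which meets $O$, so the first statement holds. The set $\Delta$ supports a divisor of class $-12K_B\ne0$, so it is not empty, and $\pi^*L$ is null. The closure of a rational section is a rational surface which meets $\pi^{-1}(\Delta)$. This gives the second statement. If $B=\PP^2$, the third is also proved.

Let $B\to\PP^1$ be a $\PP^1$-bundle with fibre class $F$. Locally over the base the pair $(B,L)$ is a product with $(\PP^1,\OO(2))$, and the transition functions take values in $G$. So the invariant section $\rho$ defines a section $\rho_W$ of
\[
\pi^*\bigl(L^u\otimes T_{B/\PP^1}^{\,v}\bigr)
\]
over $W\setminus O$. By Lemma \ref{sweep}, any zero of $\rho_W$ lies on a connected union of rational curves in $W$ which maps onto a fibre of $B\to\PP^1$. This fibre meets $\Delta$, since $-12K_B\cdot F=24$. Hence the zero set of $\rho_W$ is constant.

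If $\rho_W$ vanishes identically, then $W$ is constant and there is nothing to prove. Otherwise $\rho_W$ is a rational section on $W$ whose divisor is supported on the union of this zero set and $O$. So its class is null. In additive notation $T_{B/\PP^1}=L-2F$, and the class equals
\[
(u+v)\,\pi^*L-2v\,\pi^*F.
\]
By Proposition \ref{weight}, $\pi^*F$ is null. The classes $L$ and $F$ span $\Pic(B)$, which proves the third statement.

Now let $B$ be an Enriques surface, with K3 cover $S$ and covering involution $\iota$. Then $L^2$ is trivial, $f$ and $g$ are constants, and $\Delta$ is empty. Thus $W$ is the quotient of $S\times E$ by $(\iota,-1)$ for an elliptic curve $E$. We use two facts recalled or proved in \cite{BV}: $\Pic(S)$ is spanned by rational curves, and all points on rational curves in $S$ have the same class $o_S$.

Let $C\subset B$ be the image of a rational curve in $S$. Any point of $\pi^{-1}(C)$ pulls back to a class of the form
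\[
o_S\times\bigl([e]+[-e]\bigr)=2\,o_S\times[0]\in CH_0(S\times E).
\]
Pull-back is injective, so all these points, for all such $C$, have the same class in $W$. Take $o$ to be one of them. The curves $C$ span $\Pic(B)$, which gives the third statement. The closure of a rational section meets $\pi^{-1}(C)$, and its points are all equivalent because $CH_0$ of an Enriques surface has rank one \cite{BKL}. This gives the second statement.

Finally, in all cases $H=O+\pi^*b$ is ample and null when $b$ is sufficiently ample. If $C\subset W$ is a rational curve, then $H\cdot C$ is a positive multiple of the class of any point of $C$. This proves the last statement.
\end{proof}

\subsection{Divisors on the threefold}
We identify $CH_0(Y)$, $CH_0(\wt Y)$ and $CH_0(W)$ by Proposition \ref{compare}. We choose a point of $p(q^{-1}(o))$ and denote it again by $o$. For a prime divisor $D\subset Y$ we write $\wt D$ for its strict transform in $\wt Y$. We call $D$ \emph{horizontal} if it dominates $B$, and \emph{vertical} otherwise.

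\begin{thm}\label{null}
Every class in $\Pic(Y)$ is null.
\end{thm}

\begin{proof}
We have two kinds of null classes on $Y$.
\begin{enumerate}
\item[(a)] If $q(\wt D)$ is constant, then $D$ is constant, hence null.
\item[(b)] For $b\in\Pic(B)$ the class $p_*q^*\pi^*b$ is null. Indeed, for $z\in CH_1(Y)$ the zero-cycle $p^*z\cdot q^*\pi^*b$ has image $z\cdot p_*q^*\pi^*b$ in $Y$ and image $q_*p^*z\cdot\pi^*b$ in $W$. The latter lies in $\Q[o]$ by Proposition \ref{onW}.
\end{enumerate}
We show that they span $\Pic(Y)$.

Let $D$ be vertical. If $q(\wt D)\subset\pi^{-1}(\Delta)$, then (a) applies. Otherwise the generic point of $\wt D$ maps to the smooth locus of $W$. The form $q^*\Omega_W=p^*\Omega_Y$ does not vanish at this generic point, so $q$ is \'etale there. Hence $q(\wt D)$ is a surface. It lies over a curve $\Gamma\not\subset\Delta$, and $D$ dominates the elliptic curve which is the fibre of $\pi$ over the generic point of $\Gamma$.

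We claim that $D$ is determined by $\Gamma$. Consider the minimal regular model of $Y_k$ over $\OO_{B,\Gamma}$. Since $J$ has good reduction, its special fibre is a multiple of a smooth curve of genus one. Any other divisorial valuation of $\C(Y)$ over $\Gamma$ is obtained from this model by blowing up closed points. So its residue field is the function field of a curve of genus zero over a finite extension of $\C(\Gamma)$, and such a curve does not dominate an elliptic curve. This proves the claim.

It follows that $p_*q^*\pi^*\Gamma$ is the sum of a positive multiple of $D$ and of divisors lying over $\Delta$. By (a) and (b), $D$ is null. Thus all vertical divisors are null.

The quotient of $\Pic(Y)$ by the vertical divisors is a quotient of $\Pic(Y_k)$. On $\Pic(Y_k)$ we have $\tau^*\tau_*=n^2$, and $\Pic(J)$ is spanned by the points of $J(k)$. So $\Pic(Y_k)$ is spanned by the divisors $\tau^*(s)$ with $s\in J(k)$. The closure in $\wt Y$ of a component of $\tau^*(s)$ is mapped by $q$ into the closure of the section $s$, which is constant. Its push-forward to $Y$ is therefore either zero or null by (a).
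\end{proof}

\subsection{The third Chern class}

\begin{prop}\label{chern}
We have $c_3(Y)\in\Q[o]$.
\end{prop}

\begin{proof}
The tangent lines to the fibres of $Y\dashrightarrow B$ define a saturated subsheaf of rank one in $T_Y$. It is reflexive, hence of the form $\OO_Y(D)$. So we obtain a section $\xi$ of $T_Y(-D)$. We claim that the zero set of $\xi$ is constant.

Let $P\in Y$ be a point with $[P]\ne[o]$. No point of $q(p^{-1}(P))$ has class $[o]$, so by Proposition \ref{onW} this set contains no rational curve and does not meet $\pi^{-1}(\Delta)$. As $p^{-1}(P)$ is rationally chain connected, the set is a single point. Thus $\tau$ is defined at $P$, and $\pi$ is smooth at $\tau(P)$. Since $\tau^*\Omega_W=\Omega_Y$, the map $\tau$ is \'etale at $P$. Hence $Y\dashrightarrow B$ is a smooth morphism near $P$, and $\xi(P)\ne0$. This proves the claim.

The top Chern class of a vector bundle is represented by a cycle on the zero set of any section \cite[\S14.1]{Ful}. So $c_3(T_Y(-D))\in\Q[o]$. It differs from $c_3(Y)$ by the product of $D$ with a class of codimension two, and Theorem \ref{null} applies to this product.
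\end{proof}

\begin{proof}[Proof of the main theorem and its corollary]
Theorem \ref{null} and Proposition \ref{chern} give the two identities with rational coefficients, the multiples of $[o]$ being determined by the degree. Roitman's theorem \cite{Ro} identifies the torsion of the integral group $CH_0(Y)$ with the torsion of the Albanese variety of $Y$, which is zero. So the identities hold with integer coefficients.

For the first assertion of the corollary, intersect the rational curve with an ample divisor and use again that there is no torsion. The second assertion is immediate.
\end{proof}

\section{Examples}\label{examples}

We indicate some threefolds to which the theorem applies, and a case in which Section \ref{k3} is needed.

\begin{example}
The theorem applies to all projective Calabi--Yau resolutions of fibre products of two rational elliptic surfaces. It also applies to the Borcea--Voisin threefolds, which resolve quotients $(S\times E)/(\iota,-1)$ with $\iota$ a non-symplectic involution of a K3 surface $S$. Since the hypothesis is birational, all their smooth projective flops are covered as well.
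\end{example}

\begin{example}
More than $99\%$ of the complete intersection Calabi--Yau threefolds in products of projective spaces have a genus one fibration \cite{AGGL}. Likewise, all but about $3\cdot10^4$ of the roughly $4.7\cdot10^8$ reflexive polytopes of dimension four give Calabi--Yau hypersurfaces with such a fibration \cite{HT}. The theorem applies to every smooth member of these fibred families and to all divisors on it, whether or not they come from the ambient space.
\end{example}

\begin{example}
Let $Y=W$ be a general anticanonical Weierstrass threefold over $\PP^1\times\PP^1$. Its Picard group is spanned by $O$ and the classes $F_1$, $F_2$ of two pencils of K3 surfaces. The zero section and the singular fibres show that $O$ and $F_1+F_2$ are null. The divisors of torsion points are also constant, but their classes lie in the same plane. Proposition \ref{weight} separates $F_1$ from $F_2$.
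\end{example}

\end{document}
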